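\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$M\setminus L$ for typical horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the difference $M\setminus L$ between the Markov and Lagrange spectra of a surface horseshoe, for almost every height function, below the transition parameter. Every periodic orbit with negative multipliers gives an isolated point of $M$, and $M\setminus L$ has positive Hausdorff dimension near every accumulation point of such values.

Around an open and dense subset of the derived set of $L$, we find a necessary and sufficient condition for the two spectra to coincide. Where they differ and the dynamics is conservative, $M\setminus L$ has at least half the dimension of $L$, and we determine when it has exactly half. The results apply to the weighted Perron function $x+\tau y$ for almost every $\tau$, but not to the classical value $\tau=1$.
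\end{abstract}

\maketitle

\section{Introduction}

Freiman \cite{Fr68} discovered in 1968 that the classical Markov spectrum is strictly larger than the Lagrange spectrum. His examples, and those found later by Flahive \cite{Fl77} and by Matheus and Moreira \cite{MM}, are built on individual words of odd length. Such a word must enjoy two properties, now called \emph{self-replication} and \emph{local uniqueness}. Lima, Matheus, Moreira and Vieira \cite{LMMV} proved the first property for a sequence of words with Markov values tending to $3$, and the second for four of these words. They went on to show that $M\setminus L$ is not closed \cite{LMMV2} and, with Erazo, that its infimum is $3$ \cite{ELMMV}.

These examples raise two questions about $M\setminus L$ as a whole. Matheus and Moreira \cite[\S1.1]{MM} asked whether $M\setminus L$ accumulates at every non-isolated point of $L$ lying outside the intervals contained in $L$. The authors of \cite{ELMMV} asked whether, near $3$, the dimension of $M\setminus L$ is exactly half that of the spectra.

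We do not settle these questions for the classical spectra. We treat them for the dynamical spectra of horseshoes introduced by Moreira and Roma\~na \cite{MR}. For typical data, much is known about the interior, the dimension and the minimum of these spectra \cite{MR,CMM,LM,Mo}, but we know of no general result about their difference. In this setting no word has to be examined individually, and the answers depend on two features of the dynamics: the signs of multipliers, and the presence of connections that go one way only.

\subsection{Dynamical Markov and Lagrange spectra}

Let $\varphi$ be an orientation-preserving $C^2$ diffeomorphism of a compact oriented surface $S$. Let $\Lambda$ be a \emph{horseshoe}, that is, an infinite, compact, totally disconnected, transitive, locally maximal hyperbolic set of saddle type. Given $f\in C^2(S,\mathbb R)$, put
$$m(z)=\sup_{n\in\mathbb Z}f(\varphi^nz),\qquad M=m(\Lambda),\qquad L=\Big\{\limsup_{n\to+\infty}f(\varphi^nz):z\in\Lambda\Big\}.$$
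We write $\Lambda_t=\{z\in\Lambda:m(z)\le t\}$, and $m(H)=\max_Hf$ for a compact invariant set $H$. The derived set of $E\subset\mathbb R$ is $E'$, and $HD$ is the Hausdorff dimension.

The two multipliers of a periodic orbit have the same sign. We speak of a \emph{flip orbit} when they are negative, and we set
$$T=\{m(w): w\subset\Lambda\text{ is a flip orbit}\}\subset L.$$

Fix a Markov coding of $\Lambda$. A \emph{set of finite type} is obtained from $\Lambda$ by forbidding finitely many words. A \emph{basic set} is a transitive set of finite type, so it is a periodic orbit or a subhorseshoe. For a set of finite type $\Sigma$, let $D^s(\Sigma)$ and $D^u(\Sigma)$ be the largest stable and unstable dimensions of its transitive components. We call $\Sigma$ \emph{thin} if $D^s(\Sigma)+D^u(\Sigma)<1$, and we define the \emph{transition parameter}
$$t_*=\sup\{t:\Lambda_t\text{ is contained in a thin set of finite type}\}.$$
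If $HD(\Lambda)<1$, then $t_*=+\infty$. We say that $\varphi$ is \emph{conservative} if it preserves a smooth area form near $\Lambda$. In this case $D^s=D^u$, and $t_*$ is the parameter at which $HD(\Lambda_t)$ reaches $1$. For the appearance of intervals past the transition, see \cite{LM}.

Finally, fix a $C^2$ map $\iota:S\to\mathbb R^N$ which embeds a neighbourhood of $\Lambda$. A statement holds for \emph{almost every $f$} if, for every $g\in C^2(S,\mathbb R)$, it holds for $f=g+\langle v,\iota\rangle$ for Lebesgue almost every $v\in\mathbb R^N$. No genericity is required of $\varphi$.

\subsection{Statement of the main results}

\begin{theorem}\label{t.A}
For almost every $f$, each point of $T\cap(-\infty,t_*)$ is isolated in $M$, and $M\setminus L$ has positive Hausdorff dimension in every neighbourhood of every point of $T'\cap(-\infty,t_*)$.
\end{theorem}

Flip orbits cannot be dispensed with. At the top of the spectra they are the only thing that matters.

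\begin{theorem}\label{t.B}
Suppose that $HD(\Lambda)<1$. For almost every $f$, the following holds. If $\Lambda$ contains a flip orbit, then $M\setminus L$ accumulates at $\max L$; in particular, $M\setminus L$ is not closed. If $\Lambda$ contains no flip orbit, then $M$ and $L$ coincide in a neighbourhood of $\max L$.
\end{theorem}

Lower in the spectra there is a second source of elements of $M\setminus L$. For basic sets $H,H'$ with $m(H),m(H')<t$, write $H\to_tH'$ if some $z\in\Lambda\cap W^u(H)\cap W^s(H')$ has $m(z)<t$. As in \cite{Vi}, $H$ and $H'$ are \emph{connected before $t$} if $H\to_tH'$ and $H'\to_tH$. Given an open interval $J$ and a periodic orbit $P$ with $m(P)<\inf J$, a \emph{leak} of $(J,P)$ is a basic set $R$ with $m(R)\le\inf J$ for which exactly one of the relations
$$P\to_{\sup J}R,\qquad R\to_{\sup J}P$$
holds.

\begin{theorem}\label{t.C}
For almost every $f$, a dense subset of $L'\cap(-\infty,t_*)$ is covered by open intervals $J$ with the following properties. There is a periodic orbit $P$, with $m(P)<\inf J$, which is connected before $\sup J$ to every subhorseshoe $H$ with $m(H)\in J$. Moreover:
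\begin{itemize}
\item[(i)] If $(J,P)$ has no leak and $J\cap T=\emptyset$, then $M\cap J=L\cap J$. In every other case, $M\setminus L$ accumulates at every point of $L'\cap J$.
\item[(ii)] If no subhorseshoe is a leak, then every $z\in\Lambda$ with $f(z)=m(z)\in(M\setminus L)\cap J$ lies on the stable or the unstable manifold of a periodic point.
\item[(iii)] Suppose that $\varphi$ is conservative and $M\cap J\ne L\cap J$. Let $a<b$ be points of $J$, where $b$ is a limit from the left of points of $L'$. Then
$$HD\big((M\setminus L)\cap(a,b)\big)\ \ge\ \tfrac12\,HD\big(L\cap(a,b)\big)\ >\ 0,$$
and the first inequality is an equality if and only if no subhorseshoe is a leak.
\end{itemize}
\end{theorem}

Remark \ref{r.example} gives an open set of functions for which no subhorseshoe leaks in the upper part of the spectra.

\begin{remark}\label{r.Perron}
Fix $A\ge2$. The points $(x,y)=([a_0;a_1,\dots],[0;a_{-1},a_{-2},\dots])$ with $1\le a_n\le A$ form a horseshoe for the map
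$$(x,y)\mapsto\Big(\frac1{x-a_0},\frac1{a_0+y}\Big).$$
This map extends from a neighbourhood of the horseshoe to a diffeomorphism of the sphere, and it preserves $dx\,dy/(x+y)^2$. Its flip orbits are the sequences of odd period. Taking $g=0$, we see that Theorems \ref{t.A} and \ref{t.C} hold for the spectra of
$$[a_n;a_{n+1},\dots]+\tau\,[0;a_{n-1},a_{n-2},\dots]$$
for almost every $\tau>0$. The classical spectra correspond to $\tau=1$, where transposition violates the uniqueness properties used below.
\end{remark}

\subsection{Why do flip orbits produce elements of $M\setminus L$?}

An orbit asymptotic to a flip orbit $w$ passes alternately on the two sides of the highest point of $w$. Hence one cannot leave $w$ without climbing to some level $t^u(w)>m(w)$, nor reach $w$ without climbing to some level $t^s(w)>m(w)$. This is self-replication. If the two levels differ and local uniqueness holds, one finds elements of $M\setminus L$ between them. This reading of Freiman's method is due to Matheus and Moreira \cite{MM}.

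For almost every $f$, local uniqueness holds at all heteroclinic points at once. The main problem is then to show that $t^u(w)\neq t^s(w)$. A perturbation of $f$ does not help if both levels are realized by a single homoclinic orbit, so this has to be excluded by a dynamical argument. We work near special heteroclinic points, called markers, whose values are dense in $L'\cap(-\infty,t_*)$. There we show that between two orbits which keep returning to the marker there is a third one which escapes to a low periodic orbit at no extra cost. The idea of placing a harmless continuation between two given ones comes from \cite{MM,MMPV,EJM}, where it is checked by computation on explicit intervals of the classical spectra.

\subsection{Organization of the paper}

Section \ref{s.prelim} collects standard facts. Local uniqueness and replication are treated in Sections \ref{s.unique} and \ref{s.replication}, and markers in Section \ref{s.markers}. Theorems \ref{t.A}, \ref{t.B} and \ref{t.C} are proved in Sections \ref{s.A}, \ref{s.B} and \ref{s.C}.

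\section{Preliminaries}\label{s.prelim}

The facts recalled here can be found in \cite{KH,PT,LMMR}. We use an adapted metric, and points belong to $\Lambda$ unless we say otherwise. A point is \emph{heteroclinic} if it is asymptotic to periodic orbits both in the past and in the future. These two orbits are its \emph{ends}. They may coincide, and periodic points count as heteroclinic. There are countably many heteroclinic points and countably many sets of finite type.

\subsection{Gluing orbits}

A \emph{peak} is a point $z$ with $f(z)=m(z)$. Since $m$ is lower semicontinuous, a limit of peaks is a peak. To \emph{glue} pieces of orbits is to apply the shadowing lemma to them. The following facts are consequences of compactness and shadowing.

\begin{itemize}
\item[(P1)] $M$ is the set of values of $f$ at peaks, and $L$ is the closure of the set of values of $f$ at periodic peaks.
\item[(P2)] The relation $\to_t$ is transitive. Two basic sets connected before $t$ lie in a common basic set $H$ with $m(H)<t$.
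\item[(P3)] If $t<t'$, there is a set of finite type between $\Lambda_t$ and $\Lambda_{t'}$. Each point of a set of finite type is asymptotic, in the past and in the future, to transitive components of this set.
\item[(P4)] Every neighbourhood of the limit set $\omega(z)$ contains a basic set $H\supset\omega(z)$ with $z\in W^s(H)$. It is a subhorseshoe unless $z$ lies on the stable manifold of a periodic point.
\item[(P5)] Let $w_k$ be periodic orbits with distinct Markov values tending to $t$. After passing to a subsequence along which their peaks converge, $w_k$ and $w_{k+1}$ are connected before $t+o(1)$.
\end{itemize}

Given a periodic orbit $P$, we say that $z$ is \emph{free in the future} if, for every $\varepsilon>0$, there is $z'\in W^u_\varepsilon(z)\cap W^s(P)$ with $m(z')<m(z)+\varepsilon$. By gluing, this is the case if for every $t>m(z)$ there is a basic set $H$ with $z\in W^s(H)$ and $H\to_tP$. Points \emph{free in the past} are defined symmetrically. The next lemma is a version of \cite[Lemma 3.4]{MMPV}.

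\begin{lemma}\label{l.free}
If a peak $z$ is free in the past and in the future, then $f(z)\in L$.
\end{lemma}

\begin{proof}
Take $z'\in W^u_\varepsilon(z)\cap W^s(P)$ and $z''\in W^s_\varepsilon(z)\cap W^u(P)$ as in the definition. Glue a long piece of the past of $z''$ to a long piece of the future of $z'$, and close up near $P$. The resulting periodic orbit has Markov value $f(z)+O(\varepsilon)$.
\end{proof}

\subsection{Geometry of horseshoes}

The line fields $E^s$ and $E^u$ are Lipschitz on $\Lambda$, the local product structure is bi-Lipschitz, and $\varphi$ has bounded distortion along local stable and unstable manifolds. In particular, if $H$ is a basic set, then $W^s(H)$ meets each unstable manifold in a set of dimension at most $D^u(H)$.

If $\Sigma$ is of finite type, its local stable and unstable slices have box dimensions at most $D^s(\Sigma)$ and $D^u(\Sigma)$. If $\Sigma$ is thin, there are $\alpha<1$ and $C>0$ such that
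\begin{equation}\label{e.cover}
\text{any ball of radius $r$ in $\Sigma$ is covered by $C(r/r')^\alpha$ balls of radius $r'<r$.}
\end{equation}

A periodic orbit of a subhorseshoe $\Gamma$ is \emph{two-sided} in $\Gamma$ if its points are accumulated by $\Gamma$ from both sides, along their stable and along their unstable manifolds. By a theorem of Newhouse and Palis (see \cite[Appendix 2]{PT}), all but finitely many periodic orbits of $\Gamma$ are two-sided. Since infinitely many periodic orbits of $\Gamma$ have positive multipliers, infinitely many have both properties.

\section{Local uniqueness for almost every function}\label{s.unique}

Let $H,H'$ be basic sets, and let $z\in W^u(H)\cap W^s(H')$ be heteroclinic. For $n$ large, let $E_n(z,H,H')$ be the set of points whose itinerary agrees with that of $z$ on $[-2n,2n]$, is admissible for $H$ on $(-\infty,-n]$, and is admissible for $H'$ on $[n,\infty)$. This set is bi-Lipschitz to the product of a stable slice of $H$ and an unstable slice of $H'$, so its dimension is $D^s(H)+D^u(H')$.

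\begin{proposition}\label{p.unique}
For almost every $f$, every thin set of finite type $\Sigma$ has the following properties.
\begin{itemize}
\item[(U1)] For $z\in\Sigma$, the differential $Df_z$ vanishes neither on $E^s_z$ nor on $E^u_z$.
\item[(U2)] For every heteroclinic $x\in\Sigma$ and every $\varepsilon>0$, there is $c>0$ such that $|f(z)-f(x)|\ge c\,d(z,x)^{1+\varepsilon}$ for all $z\in\Sigma$.
\item[(U3)] If $w$ is a periodic orbit, $z\in\Sigma\cap W^u(w)$, $z'\in\Sigma\cap W^s(w)$ and $f(z)=f(z')$, then $z=z'$.
\item[(U4)] If $H,H'\subset\Sigma$, then $f$ preserves the Hausdorff dimension of each of the sets $E_n(z,H,H')$.
\end{itemize}
\end{proposition}

\begin{proof}
The arguments are those of the theory of typical projections; compare \cite{HK,BGS}. Only countably many conditions are involved, so we treat them one at a time, with $f=g+\langle v,\iota\rangle$ and $v$ in a fixed ball.

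Let $Z$ be a separable metric space with $HD(Z)<1$, and let $h:Z\to\mathbb R$ and $u:Z\to\mathbb R^N\setminus\{0\}$ be locally Lipschitz. Then $h+\langle v,u\rangle$ has no zero for almost every $v$. Indeed, consider the part of $Z$ where $u_i\neq0$, and fix all coordinates of $v$ except $v_i$. The values of $v_i$ giving a zero form a locally Lipschitz image of this part, hence a null set.

Applied to the unit stable and unstable vectors over $\Sigma$, this observation gives (U1). Applied to the set of pairs $z\neq z'$ in $(\Sigma\cap W^u(w))\times(\Sigma\cap W^s(w))$, whose dimension is at most $D^u(\Sigma)+D^s(\Sigma)$, it gives (U3). Applied to $\Sigma\setminus\{x\}$, it shows that $f\ne f(x)$ on this set. Thus (U2) only has to be checked near $x$.

For distinct points $z,z'$ we have
\begin{equation}\label{e.trans}
\mathrm{Leb}\{v:|f(z)-f(z')|\le r\}\le Cr/d(z,z').
\end{equation}
Let $r=2^{-k}$. By \eqref{e.cover}, the annulus $\{z\in\Sigma:r\le d(z,x)\le2r\}$ is covered by $Cr^{-\varepsilon\alpha}$ balls of radius $r^{1+\varepsilon}$ centred in it. Applying \eqref{e.trans} to the centres, we find that $|f-f(x)|>r^{1+\varepsilon}$ on the annulus, except for a set of $v$ of measure at most $Cr^{\varepsilon(1-\alpha)}$. The Borel--Cantelli lemma gives (U2).

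Finally, \eqref{e.trans} implies $\int|f(z)-f(z')|^{-\beta}dv\le C_\beta\,d(z,z')^{-\beta}$ for $0<\beta<1$. Hence a measure of finite $\beta$-energy has an image of finite $\beta$-energy for almost every $v$, and Frostman's lemma gives (U4).
\end{proof}

From now on $f$ satisfies (U1)--(U4). We shall use (U2) most often in the following form: \emph{if $x$ is a heteroclinic peak and $f(x)<t_*$, then peaks whose values tend to $f(x)$ converge to $x$.}

\begin{lemma}\label{l.dim}
Let $H,H'$ be basic sets and let $z\in W^u(H)\cap W^s(H')$ be a heteroclinic peak with $m(H),m(H')<f(z)<t_*$. Then every neighbourhood of $f(z)$ contains a subset of $M$ of dimension $D^s(H)+D^u(H')$. If $H=H'$, this subset can be taken in $L$.
\end{lemma}

\begin{proof}
By (U2) and the hypothesis on $H,H'$, we have $\sup_{j\neq0}f(\varphi^jz)<f(z)$. If $n$ is large and $y\in E_n(z,H,H')$, then each $\varphi^jy$ is close to $\varphi^jz$ or to $H\cup H'$. So $y$ is a peak, with value close to $f(z)$, and (U4) applies. If $H=H'$, long pieces of the orbit of $y$ can be closed up inside $H$, so $f(y)\in L$.
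\end{proof}

\section{Replication mechanism for flip orbits}\label{s.replication}

Let $w$ be a flip orbit with $m(w)<t_*$, and let $p$ be its peak. Define
$$t^u(w)=\min\{m(z):z\in W^u(w)\setminus w\},\qquad t^s(w)=\min\{m(z):z\in W^s(w)\setminus w\}.$$
The minima exist because $m$ is invariant and lower semicontinuous, and $z$ can be restricted to a compact fundamental domain.

\begin{lemma}\label{l.replication}
We have $t^u(w),t^s(w)>m(w)$. If $z_k\to p$ and $\limsup m(z_k)<t^s(w)$, then $z_k\in W^u_{loc}(p)$ for $k$ large. The same holds with $s$ and $u$ exchanged.
\end{lemma}

\begin{proof}
The backward orbit of a point of $W^u(w)\setminus w$ approaches $p$ along $W^u(p)$ from both sides. By (U1), $f>f(p)$ on one of the sides. Thus $t^u(w)>m(w)$, and likewise $t^s(w)>m(w)$.

Let $U$ be a small open neighbourhood of $w$. Suppose that infinitely many $z_k$ have backward orbits leaving $U$, and let $y_k$ be the first backward iterate outside $U$. The point $\varphi(y_k)$ stays in $U$ for a number of forward iterates tending to infinity. So any limit $y$ of the $y_k$ belongs to $W^s(w)\setminus w$, and $m(y)<t^s(w)$. This is impossible. Hence, for $k$ large, the backward orbit of $z_k$ stays in $U$, and $z_k\in W^u_{loc}(p)$.
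\end{proof}

\begin{corollary}\label{c.isolated}
The value $m(w)$ is isolated in $M$.
\end{corollary}

\begin{proof}
Peaks $z_k$ with $f(z_k)\to m(w)$ converge to $p$ by (U2). By Lemma \ref{l.replication}, they eventually lie in $W^u_{loc}(p)\cap W^s_{loc}(p)=\{p\}$.
\end{proof}

\begin{corollary}\label{c.Freiman}
If $z\in W^u(w)\setminus w$ is a heteroclinic peak and $f(z)<\min\{t^s(w),t_*\}$, then $f(z)\in M\setminus L$. The same holds with $s$ and $u$ exchanged.
\end{corollary}

\begin{proof}
Otherwise there are periodic peaks with values tending to $f(z)$. They converge to $z$ by (U2), so their orbits contain points tending to $p$. By Lemma \ref{l.replication}, these periodic points eventually lie in $W^u_{loc}(p)$, so they equal $p$. This gives $f(z)=m(w)$, whereas $f(z)\ge t^u(w)>m(w)$.
\end{proof}

\section{Escaping from a marker}\label{s.markers}

\subsection{Existence of markers}

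\begin{definition}
A \emph{marker} is a peak $X\in W^u(P)\cap W^s(Q)$ with $f(X)<t_*$, where $P$ and $Q$ are distinct periodic orbits with positive multipliers, both two-sided in a subhorseshoe $\Gamma$ with $m(\Gamma)<f(X)$.
\end{definition}

\begin{lemma}\label{l.markers}
Every $t\in L'\cap(-\infty,t_*)$ is a limit of values of markers belonging to $L'$. If $t\in T'$, these values can be taken in $T'$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ with $t+\varepsilon<t_*$. By (P1), (P5) and (P2), there is a subhorseshoe $H$ containing a periodic orbit $w$ such that
$$t-\varepsilon<m(w)<m(H)<t+\varepsilon.$$
If $t\in T'$, we take for $w$ a flip orbit. By (U2), at most one orbit in $H$ homoclinic to $w$ has Markov value $m(H)$. Using another one, we get a subhorseshoe $\Gamma$ with $w\subset\Gamma\subset H$ and $m(\Gamma)<m(H)$.

Choose $P,Q\subset\Gamma$ as in the definition, and an orbit in $H$ from $P$ to $Q$ which passes so close to a maximum of $f|_H$ that its Markov value exceeds $m(\Gamma)$. This value is attained at a point $X$ of the orbit. Then $X$ is a marker and $|f(X)-t|<\varepsilon$.

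Close up longer and longer pieces of the orbit of $X$ inside $\Gamma$. The resulting periodic orbits have Markov values tending to $f(X)$, and different from $f(X)$ by (U2). Thus $f(X)\in L'$. If $w$ is a flip orbit, let the closing piece make many turns around $w$. One more turn changes the sign of the multipliers, so we can arrange to get flip orbits. Thus $f(X)\in T'$.
\end{proof}

For the rest of this section we fix a marker $X$ with its data $P,Q,\Gamma$. We put $t_0=f(X)$, and we fix a thin set of finite type $\Sigma$ containing $\Lambda_t$ for some $t>t_0$. Each statement below about unstable manifolds has a stable counterpart, with the same proof.

\subsection{Two detours}

By (U1), we can fix a small $\delta>0$ such that $f$ is strictly monotone along each stable or unstable arc of length at most $\delta$ which contains a point of $\Lambda$ within distance $\delta$ of $X$. For $z$ near $X$, the set $W^u(z)\setminus\{z\}$ therefore has a \emph{lower} and an \emph{upper branch}, according to whether $f$ starts by decreasing or by increasing.

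For distinct points $y,y'$ on the same unstable manifold, let $[y,y']$ be the arc between them. There is an integer $s(y,y')$ such that $\varphi^{-n}[y,y']$ has length at most $\delta$ exactly when $n\ge s(y,y')$. It satisfies $s(\varphi y,\varphi y')=s(y,y')+1$.

\begin{lemma}\label{l.Y}
There are points $Y^-,Y^+\in W^s(P)$, on the lower and upper branches of $W^u(X)$ respectively, such that $m(Y^\pm)<t_0$ and $[X,Y^-]$ has length less than $\delta/2$.
\end{lemma}

\begin{proof}
We have $W^u(X)=W^u(p)$ for some $p\in P$. Since $P$ is two-sided, both components of $W^u(p)\setminus\{p\}$ contain points of $\Gamma\cap W^s(P)$. By invariance, they contain such points arbitrarily far out. This gives $Y^+$.

Fix $n$ so large that $\varphi^nX$ lies on a very short stable arc through some $q\in Q$. Since $Q$ is two-sided, $q$ is accumulated from both sides in $W^u(q)$ by points of $\Gamma\cap W^s(P)$. Slide these points along local stable manifolds to $W^u_{loc}(\varphi^nX)$, and apply $\varphi^{-n}$. We obtain points of $W^s(P)$ tending to $X$ along the lower branch. At time $0$ their values are less than $t_0$. At the other times up to $n$ they follow the orbit of $X$, and $\sup_{j\ne0}f(\varphi^jX)<t_0$ by (U2). After time $n$ they stay near $\Gamma$. Any one of them close enough to $X$ can serve as $Y^-$.
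\end{proof}

For $z$ close to $X$, let $z^\pm$ be the point of $W^u(z)\cap W^s_{loc}(Y^\pm)$ which depends continuously on $z$ and equals $Y^\pm$ for $z=X$. It belongs to $\Lambda\cap W^s(P)$. Fix $K\ge1$ such that $\varphi^{1-K}[X,Y^+]$ has length less than $\delta/2$. For $z$ close to $X$ and $y\in W^u(z)$, we then have
\begin{equation}\label{e.between}
\begin{aligned}
&z^-\text{ is interior to }[z,y]\text{ if $y$ is on the lower branch and }s(z,y)\ge1,\\
&z^+\text{ is interior to }[z,y]\text{ if $y$ is on the upper branch and }s(z,y)\ge K.
\end{aligned}
\end{equation}

Replacing $z$ by $z^\pm$ also moves the past of $z$. The next estimate keeps this effect under control. It is here that $P\ne Q$ is needed.

\begin{lemma}\label{l.return}
There are $\kappa,d_0,C,j_0>0$ with the following property. If $k\ge2j_0$, and both $x$ and $z=\varphi^kx$ are within distance $d_0$ of $X$, then
$$\|D\varphi^{-k}|_{E^u_z}\|\le C\,d(x,X)\,d(z,X)^\kappa.$$
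\end{lemma}

\begin{proof}
Take a small $\theta>0$ such that the $2\theta$-neighbourhoods of $P$ and $Q$ are disjoint. Take $j_0$ such that $\varphi^nX$ is $\theta$-close to $Q$ and $\varphi^{-n}X$ is $\theta$-close to $P$ for $n\ge j_0$. Let $i\ge0$ be the first time with $d(\varphi^ix,\varphi^iX)>\theta$, and let $j\ge0$ be the first time with $d(\varphi^{-j}z,\varphi^{-j}X)>\theta$. If $d_0$ is small, then $i,j>j_0$.

The orbit of $x$ is $2\theta$-close to $Q$ at the times in $[j_0,i)$, and $2\theta$-close to $P$ at the times in $(k-j,k-j_0]$. These two sets of times are disjoint, and $k-j_0\ge j_0$. Hence $i,j$ are finite and $k-i\ge j-1$.

By bounded distortion, the first $i$ iterates expand $E^u_x$ by at least a constant times $1/d(x,X)$. Since $\varphi^{-1}$ is Lipschitz, $j\ge c\log(1/d(z,X))-C$. So the remaining $k-i$ iterates expand by at least a constant times $d(z,X)^{-\kappa}$, for some $\kappa>0$.
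\end{proof}

Put $\varepsilon_0=\kappa/2$, and let $c_0$ be the constant in (U2) for $X$ and $\varepsilon_0$. Given a small $\rho>0$, choose a compact and open subset $B$ of $\Lambda$ lying between the balls of radii $\rho$ and $2\rho$ around $X$, and set
$$\eta=\tfrac14c_0\rho^{1+\varepsilon_0},\qquad J=(t_0-\eta,t_0+\eta).$$
We always take $\rho$ so small that $\Lambda_{t_0+\eta}\subset\Sigma$, $t_0+\eta<t_*$ and $m(\Gamma)<t_0-2\eta$. A \emph{visit} of $z$ is a time $n$ with $\varphi^nz\in B$. If $x\in\Lambda_{t_0+\eta}\setminus B$, then $|f(x)-t_0|\ge4\eta$, and therefore
\begin{equation}\label{e.low}
f(x)\le t_0-c_0\,d(x,X)^{1+\varepsilon_0}\le t_0-4\eta.
\end{equation}

\begin{lemma}[Detours]\label{l.detour}
Let $\rho$ be small and $z\in B\cap\Lambda_{t_0+\eta}$.
\begin{itemize}
\item[(a)] If $n$ is not a negative visit of $z$, then $f(\varphi^nz^\pm)\le t_0-2\eta$.
\item[(b)] If $n$ is a negative visit of $z$, then $\varphi^n[z,z^\pm]$ has length at most $\delta$, and $|f(\varphi^nz^\pm)-f(\varphi^nz)|\le\eta$.
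\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge K$, the arc $\varphi^{-k}[z,z^\pm]$ has length at most $\delta$. By bounded distortion,
$$\Delta_k:=|f(\varphi^{-k}z^\pm)-f(\varphi^{-k}z)|\le C\|D\varphi^{-k}|_{E^u_z}\|.$$
Fix $k_0\ge\max\{K,2j_0\}$, independent of $\rho$, such that $\Delta_k\le\frac12c_0d_0^{1+\varepsilon_0}$ for $k>k_0$.

As $\rho\to0$, the point $\varphi^nz^\pm$ tends to $\varphi^nY^\pm$ uniformly for $n\ge-k_0$. This gives (a) for these $n$. None of them is a negative visit when $\rho$ is small, because $X$ is not periodic.

Now let $k>k_0$ and $r=d(\varphi^{-k}z,X)$. If $r\le d_0$, Lemma \ref{l.return} gives $\Delta_k\le Cr\rho^{2\varepsilon_0}$. If $-k$ is a visit, then $r\le2\rho$, so $\Delta_k\le\eta$ for $\rho$ small. This proves (b).

If $-k$ is not a visit, then $r\ge\rho$. We claim that $\Delta_k\le\frac12c_0r^{1+\varepsilon_0}$. For $r>d_0$ this follows from the choice of $k_0$. For $r\le d_0$ it follows from $\Delta_k\le C\rho^{\varepsilon_0}r^{1+\varepsilon_0}$. Together with \eqref{e.low}, the claim gives $f(\varphi^{-k}z^\pm)\le t_0-\frac12c_0r^{1+\varepsilon_0}\le t_0-2\eta$.
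\end{proof}

\subsection{The escape lemma}

\begin{lemma}[Escape]\label{l.escape}
Let $\rho$ be small. Let $y\ne y'$ be points of $\Lambda_{t_0+\eta}$ on the same unstable manifold, both with infinitely many positive visits. Then the interior of $[y,y']$ contains a point $y''\in\Lambda\cap W^s(P)$ such that, for each $n\in\mathbb Z$,
$$f(\varphi^ny'')\le t_0-2\eta\qquad\text{or}\qquad f(\varphi^ny'')<\max\{f(\varphi^ny),f(\varphi^ny')\}.$$
\end{lemma}

\begin{proof}
Replacing $y,y'$ by iterates, we may assume that $s(y,y')=0$. Thus $\varphi^n[y,y']$ has length at most $\delta$ exactly when $n\le0$. Let $i$ and $j$ be the first positive visits of $y$ and $y'$.

Suppose that one of the points $(\varphi^iy)^\pm$ is interior to $\varphi^i[y,y']$, and let $y''$ be its image under $\varphi^{-i}$. By Lemma \ref{l.detour}(a), the first alternative holds unless $n$ is a visit of $y$ with $n<i$. For such $n$ we have $n\le0$, so $f$ is strictly monotone along $\varphi^n[y,y']$, and the second alternative holds. The same argument applies if one of the points $(\varphi^jy')^\pm$ is interior to $\varphi^j[y,y']$.

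By \eqref{e.between}, only one case remains: $i,j<K$, the point $\varphi^iy'$ is on the upper branch at $\varphi^iy$, and the point $\varphi^jy$ is on the upper branch at $\varphi^jy'$. Suppose that this occurs for a sequence of values $\rho\to0$. We may assume that $i$ and $j$ are constant, and we put $k=j-i$.

The points $\varphi^iy$ and $\varphi^jy'$ tend to $X$. The arcs $\varphi^i[y,y']$ and $\varphi^j[y,y']$ are longer than $\delta$, and they are images of local unstable arcs under fixed iterates. Hence they converge to non-degenerate arcs of $W^u(X)$, which join $X$ to $\varphi^{-k}X$ and to $\varphi^kX$ respectively. Both of these points lie on the upper branch at $X$. It follows that $\varphi^k$ maps the line $W^u(X)$ to itself and reverses its orientation. But $W^u(X)=W^u(p)$ with $p\in P$, so $\varphi^kp=p$, and $P$ has positive multipliers. This is a contradiction.
\end{proof}

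From now on $\rho$ is small enough for Lemmas \ref{l.detour} and \ref{l.escape} and for their stable counterparts.

\begin{corollary}\label{c.connected}
A subhorseshoe $H\subset\Lambda_{t_0+\eta}$ which meets $B$ is connected to $P$ before every $t>\max\{m(H),\inf J\}$. Moreover, every point of $L'\cap J$ is a limit of values of peaks homoclinic to $P$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l.escape} to a periodic point $y\in H\cap B$ and a point $y'\neq y$ of $H\cap W^u(y)\cap W^s(y)$. We get $H\to_tP$, and symmetrically $P\to_tH$.

Let $t_1\in L'\cap J$. By (P5) and (P2), there are subhorseshoes $H$ with $m(H)$ arbitrarily close to $t_1$. They meet $B$ by \eqref{e.low}. By the first part, we can glue an orbit which starts at $P$, passes near a maximum of $f|_H$ and returns to $P$, with Markov value close to $m(H)$.
\end{proof}

The next corollary separates the two levels attached to a flip orbit.

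\begin{corollary}\label{c.levels}
Let $w$ be a flip orbit with $m(w),t^u(w),t^s(w)\in J$. Then every $z\in W^u(w)\setminus w$ with $m(z)=t^u(w)$ has only finitely many positive visits. Moreover, $t^u(w)\ne t^s(w)$.
\end{corollary}

\begin{proof}
The orbit $w$ meets $B$ by \eqref{e.low}. If $z$ had infinitely many positive visits, we could apply Lemma \ref{l.escape} to $z$ and the point of $w$ on $W^u(z)$. This would give $y''\in W^u(w)\cap W^s(P)$ with $f(\varphi^ny'')<t^u(w)$ for every $n$. Since $m(w),m(P)<t^u(w)$, we would get $m(y'')<t^u(w)$, contrary to the definition of $t^u(w)$.

By the first assertion, \eqref{e.low} and the inequality $m(w)<t^u(w)$, the Markov value of $z$ is attained on its orbit. So we may assume that $f(z)=t^u(w)$. Symmetrically, there is a peak $z'\in W^s(w)$ with $f(z')=t^s(w)$. The point $z'$ has infinitely many positive visits, so $z\ne z'$. By (U3), $f(z)\ne f(z')$.
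\end{proof}

\subsection{Leaks}

In what follows, leaks and free points refer to $(J,P)$.

\begin{lemma}\label{l.leaks}
Every leak is disjoint from $B$. Let $R\subset\Lambda_{t_0+\eta}$ be a basic set disjoint from $B$. Then $R\to_{\inf J}P$ in each of the following cases:
\begin{itemize}
\item[(a)] some point of $\Lambda_{t_0+\eta}\cap W^u(R)$ has a visit;
\item[(b)] $R\to_{\sup J}P$.
\end{itemize}
The same holds with the arrows reversed and $W^s(R)$ in place of $W^u(R)$.
\end{lemma}

\begin{proof}
Suppose that a basic set $R$ with $m(R)\le\inf J$ contains a point $z\in B$. By Lemma \ref{l.detour}, $m(z^-)\le t_0$, so $R\to_{\sup J}P$. Symmetrically $P\to_{\sup J}R$, and $R$ is not a leak.

In case (a), the orbit in question has a first point $z$ in $B$. By Lemma \ref{l.detour}(a), the point $z^-\in W^u(R)\cap W^s(P)$ has $m(z^-)\le t_0-2\eta$. In case (b), either the connecting orbit has a visit and (a) applies, or it has none and \eqref{e.low} applies.
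\end{proof}

\begin{corollary}\label{c.finite}
Suppose that $m(z)\in J$ and that $z$ has finitely many positive visits. If there is no leak, then $z$ is free in the future. The same is true if no subhorseshoe is a leak and $z$ is not on the stable manifold of a periodic point.
\end{corollary}

\begin{proof}
By (P4) and \eqref{e.low}, we have $z\in W^s(H)$ for a basic set $H$ disjoint from $B$ with $m(H)<\inf J$. In the second case $H$ is a subhorseshoe, so in neither case is it a leak. The point $z$ has a visit, so $P\to_{\inf J}H$ by Lemma \ref{l.leaks}(a). Hence $H\to_{\sup J}P$, and $H\to_{\inf J}P$ by Lemma \ref{l.leaks}(b).
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.A}

We keep the notation of Section \ref{s.markers}.

\begin{proposition}\label{p.points}
Let $t\in J$. Suppose that $t\in T'$, or that $t\in L'$ and there is a leak. Then there are non-periodic heteroclinic peaks having $P$ as one of their ends, whose values belong to $M\setminus L$ and are arbitrarily close to $t$. If $R$ is a leak, the other end can be taken in $R$.
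\end{proposition}

\begin{proof}
Suppose first that $R$ is a leak, say with $P\to_{\sup J}R$. Then $P\to_{\inf J}R$ by Lemma \ref{l.leaks}. By Corollary \ref{c.connected}, there is an orbit homoclinic to $P$ with Markov value close to $t$. Gluing it to the connection from $P$ to $R$, we obtain a heteroclinic peak $z\in W^u(P)\cap W^s(R)$ with $f(z)\in J$ close to $t$.

If $f(z)$ belonged to $L$, then by (P1) and (U2) there would be periodic peaks converging to $z$. Their orbits pass arbitrarily close to $R$, and later arbitrarily close to $P$. Gluing would give $R\to_{\sup J}P$, which is false. So $f(z)\in M\setminus L$.

Suppose now that there is no leak and $t\in T'$. By (P5), there are flip orbits $w$ for which $m(w)$, $t^u(w)$ and $t^s(w)$ are all arbitrarily close to $t$. By Corollary \ref{c.levels}, $t^u(w)\neq t^s(w)$, say $t^u(w)<t^s(w)$. By Corollaries \ref{c.levels} and \ref{c.finite}, a point realizing $t^u(w)$ is free in the future. Hence there is an orbit from $w$ to $P$ with Markov value in $[t^u(w),t^s(w))$. This value exceeds $m(w)$ and $m(P)$, so it is attained at a peak of the orbit. It belongs to $M\setminus L$ by Corollary \ref{c.Freiman}.
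\end{proof}

Note that both ends of the peaks just constructed have smaller Markov values than the peaks themselves, so Lemma \ref{l.dim} applies to them.

The first assertion of Theorem \ref{t.A} is Corollary \ref{c.isolated}. For the second, Lemma \ref{l.markers} reduces us to neighbourhoods of the value $t_0\in T'$ of a marker. Proposition \ref{p.points} gives a heteroclinic peak $z$ with one end $P\subset\Gamma$ and with $f(z)\notin L$ as close to $t_0$ as we wish. Since $L$ is closed, some neighbourhood of $f(z)$ misses $L$. By Lemma \ref{l.dim}, every such neighbourhood contains a subset of $M$ of dimension at least $\min\{D^s(\Gamma),D^u(\Gamma)\}>0$. \qed

\section{Proof of Theorem \ref{t.B}}\label{s.B}

Here $\Lambda$ is thin, $t_*=+\infty$ and $\max L=m(\Lambda)$. The function $v\mapsto\max_\Lambda(g+\langle v,\iota\rangle)$ is convex, and $\iota(z)$ is a subgradient at $v$ whenever $z$ realizes the maximum. A convex function is differentiable almost everywhere. So we may assume that $f|_\Lambda$ attains its maximum at a single point $Z$.

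Suppose that $\Lambda$ contains a flip orbit. Inserting turns around it, as in Lemma \ref{l.markers}, we find infinitely many flip orbits passing closer and closer to $Z$. Their values are distinct by (U2). Thus $m(\Lambda)\in T'$, and Theorem \ref{t.A} applies.

Suppose that $\Lambda$ contains no flip orbit. Choose a small compact and open neighbourhood $V$ of $Z$ in $\Lambda$, and $\delta>0$, such that $f$ is strictly monotone along stable and unstable arcs of length at most $\delta$ meeting $V$. If $V$ is small, every return from $V$ to $V$ sends lower branches to lower branches, since otherwise the closing lemma would produce a flip orbit. Let $2\gamma=m(\Lambda)-\max_{\Lambda\setminus V}f$. Decrease $\delta$ so that $f$ varies by less than $\gamma$ on arcs of length $\delta$.

Choose a periodic orbit $P$ with $Z\notin W^s(P)\cup W^u(P)$, and a point $Y\in W^u(Z)\cap W^s(P)$ such that $[Z,Y]$ is shorter than $\delta/2$. The point $Y$ is on the lower branch, and the closure of its forward orbit misses $Z$. For $z$ near $Z$, let $z^-$ be the point of $W^u_{loc}(z)\cap W^s_{loc}(Y)$. There are a compact and open neighbourhood $B\subset V$ of $Z$ and a number $t_1\in[m(\Lambda)-\gamma,m(\Lambda))$ such that, for $z\in B$, the arc $[z,z^-]$ lies on the lower branch and is shorter than $\delta$, and $f(\varphi^nz^-)\le t_1$ for $n\ge0$.

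For $n<0$, either $\varphi^nz\in V$ and $f(\varphi^nz^-)<f(\varphi^nz)$, or $\varphi^nz\notin V$ and $f(\varphi^nz^-)\le m(\Lambda)-\gamma$. Therefore
\begin{equation}\label{e.top}
m(z^-)\le\max\{m(z),t_1\}\qquad(z\in B).
\end{equation}

The orbits avoiding $B$ form a set of finite type. Each of its finitely many transitive components is joined to $P$, in both directions, by orbits whose closures miss $Z$. After increasing $t_1<m(\Lambda)$, all these components are connected to $P$ before $t_1$.

Let $z$ be a peak with $f(z)>t_1$. If $\varphi^nz\in B$ for arbitrarily large $n$, the points $\varphi^{-n}((\varphi^nz)^-)$ and \eqref{e.top} show that $z$ is free in the future. Otherwise $z$ is forward asymptotic to one of the components above, and again it is free in the future. The same argument applies to the past, after increasing $t_1$ once more. By Lemma \ref{l.free}, $f(z)\in L$. Thus $M$ and $L$ coincide on $(t_1,\infty)$. \qed

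\section{Proof of Theorem \ref{t.C}}\label{s.C}

\subsection{Choice of the intervals}

The union of $L'\setminus T'$ and the interior of $T'$ relative to $L'$ is open and dense in $L'$. By Lemma \ref{l.markers}, the values $t_0$ of markers lying in this union are dense in $L'\cap(-\infty,t_*)$. For each of them we take $J$ and $P$ as in Section \ref{s.markers}. Note that $t_0\notin T$ by (U2). So, decreasing $\rho$, we can arrange one of the following.

\begin{itemize}
\item[(A)] $L'\cap J\subset T'$. In particular $J\cap T\ne\emptyset$.
\item[(B)] $J\cap T=\emptyset$, and whenever $z\in\Lambda_{t_0+\eta}$ and $\varphi^kz$ both lie in $B$, the map $\varphi^k$ sends lower branches at $z$ to lower branches at $\varphi^kz$.
\end{itemize}

Indeed, if the last condition failed for arbitrarily small $\rho$, the closing lemma would give flip orbits with Markov values tending to $t_0$.

By \eqref{e.low} and Corollary \ref{c.connected}, every subhorseshoe $H$ with $m(H)\in J$ is connected to $P$ before $\sup J$.

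\subsection{Proof of (i)}

If there is a leak, or if (A) holds, Proposition \ref{p.points} shows that $M\setminus L$ accumulates at every point of $L'\cap J$.

Suppose that (B) holds and there is no leak. Let $z$ be a peak with $f(z)\in J$. If $z$ has finitely many positive visits, it is free in the future by Corollary \ref{c.finite}. Otherwise, take a large visit $n$ and put $z'=\varphi^{-n}((\varphi^nz)^-)$. At each visit of $z$ before $n$, the orbit of $z'$ lies below that of $z$, by (B) and Lemma \ref{l.detour}(b). At all other times it lies below $J$, by Lemma \ref{l.detour}(a). Hence $m(z')\le m(z)$, and $z$ is again free in the future. Symmetrically, $z$ is free in the past, and $f(z)\in L$ by Lemma \ref{l.free}.

\subsection{Proof of (ii)}

Let $z$ be a peak with $f(z)\in J$ which lies on no stable or unstable manifold of a periodic point. If $z$ has finitely many positive visits, it is free in the future by Corollary \ref{c.finite}. Otherwise $\omega(z)$ meets $B$. Given $t\in J$ with $t>m(z)$, (P4) provides a subhorseshoe $H\supset\omega(z)$ with $m(H)<t$ and $z\in W^s(H)$. By Corollary \ref{c.connected}, $H\to_tP$. So $z$ is free in the future in this case too. The past is treated in the same way, and $f(z)\in L$ by Lemma \ref{l.free}.

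\subsection{Proof of (iii)}

Let $D$ be the supremum of $D^u(H)=D^s(H)$ over the subhorseshoes $H$ connected to $P$ before $b$. Since $\Gamma$ is one of them, $D>0$. By (P2), it suffices to consider subhorseshoes $H\supset P$ with $m(H)<b$.

We first show that
\begin{equation}\label{e.dimL}
HD(L\cap(a,b))=2D.
\end{equation}
Given such an $H$, choose $t\in L'$ with $\max\{a,m(H)\}<t<b$. By Corollary \ref{c.connected}, there is a peak homoclinic to $P$ with value close to $t$. Lemma \ref{l.dim} gives $HD(L\cap(a,b))\ge2D^u(H)$.

Conversely, let $a<b'<b''<b$, and let $\Sigma'$ be a set of finite type between $\Lambda_{b'}$ and $\Lambda_{b''}$. By (P1), each point of $L\cap(a,b')$ is the value of a peak lying in a transitive component of $\Sigma'$. This component meets $B$ by \eqref{e.low}. By Corollary \ref{c.connected}, its dimension is at most $2D$. Since $f$ is Lipschitz, letting $b'\to b$ proves \eqref{e.dimL}.

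Next we bound $M\setminus L$ from below. Take $H$ and $t$ as above. Since $M\cap J\neq L\cap J$, part (i) shows that there is a leak or that (A) holds. So Proposition \ref{p.points} gives a heteroclinic peak $z$ with one end $P\subset H$ and with $f(z)\notin L$ close to $t$. Applying Lemma \ref{l.dim} in a neighbourhood of $f(z)$ which misses $L$, and taking the supremum over $H$, we get
$$HD((M\setminus L)\cap(a,b))\ge D.$$
If a subhorseshoe $R$ is a leak, the other end of $z$ can be taken in $R$. The same argument then gives the lower bound $D+D^u(R)>D$.

Finally, suppose that no subhorseshoe is a leak. Take $b'$ and $\Sigma'$ as above, and let $z$ be a peak with value in $(M\setminus L)\cap(a,b')$. By (ii) and symmetry, we may assume that $z\in W^u(w)$ for a periodic orbit $w$. Let $H$ be the transitive component of $\Sigma'$ with $z\in W^s(H)$. We claim that $D^u(H)\le D$.

This is clear if $H$ is a periodic orbit, and it follows from Corollary \ref{c.connected} if $H$ is a subhorseshoe meeting $B$. In the remaining case, Lemma \ref{l.leaks}(a) gives $P\to_{\inf J}H$. Since $H$ is not a leak, Lemma \ref{l.leaks}(b) gives $H\to_{\inf J}P$. This proves the claim.

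Thus the peaks under consideration lie in countably many sets $W^u(w)\cap W^s(H)$ or $W^s(w)\cap W^u(H)$, each of dimension at most $D$. Letting $b'\to b$, we obtain $HD((M\setminus L)\cap(a,b))\le D$. Together with \eqref{e.dimL}, this completes the proof of Theorem \ref{t.C}. \qed

\begin{remark}\label{r.example}
Let $\Lambda$ be a horseshoe with three strips, coded by $\{1,2,3\}^{\mathbb Z}$, where $2$ is the middle strip in both directions. The symbols at times $-1$ and $0$ define nine rectangles. Suppose that $f$ has non-zero derivatives along the stable and unstable segments of each rectangle, and let $t_1$ be its maximum on the eight non-central ones. Then no subhorseshoe is a leak for any of the intervals $J\subset(t_1,\infty)$ constructed above.

Indeed, a subhorseshoe $H$ contains two points whose itineraries agree before some time $n$ and differ at time $n$. One of them has the symbol $1$ or $3$ at time $n$. Replace its later symbols by the extreme continuation in the direction of the other point; this continuation uses only $1$ and $3$. Before time $n$ the new orbit lies between the two old ones, and from time $n$ on it avoids the central rectangle. The same can be done in the past. So every subhorseshoe $H$, and in particular $\Gamma$, is connected to $\{1,3\}^{\mathbb Z}$ before every $t>\max\{m(H),t_1\}$.
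\end{remark}

\end{document}
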